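\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathsf V}\newcommand{\A}{\mathcal A}\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}\newcommand{\E}{\mathcal E}\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}\newcommand{\Ca}{\mathsf C}\newcommand{\F}{\mathsf F}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cof}{\operatorname{cof}}\newcommand{\sumh}{\sideset{}{''}\sum}
\allowdisplaybreaks

\title{The second integrated correlator at large $N$\\ and generalized Eisenstein series}
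\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to all orders in $1/N$, the dependence on the coupling $\tau$ of the integrated correlator $\partial_m^4\log Z_N(m,\tau)|_{m=0}$ of $\mathcal N=4$ supersymmetric Yang--Mills theory with gauge group $SU(N)$. Half-integer powers of $N$ multiply finite sums of Eisenstein series, and integer powers multiply finite sums of generalized Eisenstein series, as conjectured by Chester, Green, Pufu, Wang and Wen. In particular, the coefficient of $1/N$ is the $D^6R^4$ coupling of type IIB string theory, with all of its instanton terms. We give a formula for every coefficient. At integer orders it is a sum of theta lifts of local Maass functions, as conjectured by Alday, Chester, Dorigoni, Green and Wen.
\end{abstract}

\section{Introduction}

This paper determines how
\[
\HH_N(\tau)=\partial_m^4\log Z_N(m,\tau)\big|_{m=0},\qquad \tau=\tau_1+iy,\quad y>0,
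\]
depends on $\tau$ when $N$ is large. Here $Z_N$ is Pestun's partition function of the $SU(N)$ $\mathcal N=2^*$ theory on the four-sphere \cite{Pes}. It is a Gaussian matrix integral whose integrand contains two of Nekrasov's sums over $N$-tuples of Young diagrams (Section~\ref{s:Z}). The answer involves the Eisenstein series
\[
E(s)=\pi^{-s}\sum_{(m,n)\ne(0,0)}\frac{y^s}{|m+n\tau|^{2s}},\qquad E^*(s)=\Gamma(s)E(s)=E^*(1-s),
\]
and the \emph{generalized Eisenstein series} $\E(s,s_1,s_2)$. For $s>s_1+s_2$, this is the unique $SL_2(\Z)$-invariant solution of
\[
(\Delta_\tau-s(s-1))\,\E(s,s_1,s_2)=E(s_1)E(s_2),\qquad \Delta_\tau=y^2(\partial_{\tau_1}^2+\partial_y^2),
\]
that is $o(y^s)$ as $y\to\infty$. We write $\E^*$ for the solution with $E^*$ in place of $E$. For example, we show that, with $c_N$ independent of $\tau$,
\begin{equation}\label{first}
\HH_N=c_N+6\sqrt N\,E(\tfrac32)-\frac{9}{2\sqrt N}E(\tfrac52)+\frac{27}{8N}\,\E(4,\tfrac32,\tfrac32)+O(N^{-3/2}).
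\end{equation}

The interest in $\HH_N$ comes from holography. It is an integral of the stress tensor four-point function \cite{CP}, and its large $N$ expansion should reproduce the low energy expansion of graviton scattering. The function $\E(4,\frac32,\frac32)$ is, up to a constant factor, the $D^6R^4$ coupling of Green and Vanhove \cite{GV}. Chester, Green, Pufu, Wang and Wen computed the perturbative sector and the first instanton sectors through order $N^{-3}$, and conjectured the form of the whole expansion \cite[(2.11)]{CGPWW}. The evidence was extended to order $N^{-7}$ in \cite{ACDGW}.

The same computations suggested convolution identities for divisor functions. These were proved by Fedosova, Klinger-Logan and Radchenko \cite{FKLR} and extended by Fedosova and Klinger-Logan \cite{FKL}. They describe the Fourier coefficients of the functions $\E$. That these functions occur in $\HH_N$ has, to our knowledge, remained a conjecture even at order $1/N$.

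To state the main result, define numbers $P_{k,j}\in\pi^{-1/2}\mathbb Q$ by expanding the square root at $\omega=0$ and integrating term by term in
\begin{equation}\label{P}
\frac{t-t^{-1}}{2\pi}\,N\int_0^\infty e^{-N\omega}\sqrt{2\coth\tfrac\omega2-t-t^{-1}}\,d\omega
\sim\sum_{k\ge0}N^{\frac12-k}\sum_{j\ge1}P_{k,j}\,(t^j-t^{-j}).
\end{equation}
Only $j=k+1,k-1,\dots$ occur.

\begin{letterthm}\label{A}
There is a sequence $c_N$, independent of $\tau$, such that as $N\to\infty$, locally uniformly in $\tau$,
\[
\HH_N(\tau)\sim c_N+\sum_{k\ge0}N^{\frac12-k}\,\mathcal G^{(k)}(\tau)+\sum_{k\ge1}N^{-k}\,\HH^{(k)}(\tau),
\]
where
\begin{equation}\label{Gk}
\mathcal G^{(k)}=\sum_{j\ge1}j\,(8j^2+12k+4)\,P_{k,j}\,E^*(j+\tfrac12),
\end{equation}
and $\HH^{(k)}$ is a rational linear combination of the $\E(s,s_1,s_2)$ with $s_1,s_2\in\{\frac32,\frac52,\dots\}$ and
\[
s_1+s_2\le k+2,\qquad s_1+s_2<s\le 3k+1,\qquad s_1+s_2\equiv s-1\equiv k\pmod 2 .
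\]
\end{letterthm}

This proves the conjecture of \cite{CGPWW} for all terms that depend on $\tau$. We do not determine $c_N$, which is expected to be $6N^2+O(1)$.

The proof has three parts. In Section~\ref{s:finite} we squash the sphere and expand around a line of parameters on which the integrand is trivial (cf.\ \cite{MNT}). At second order, the poles of Nekrasov's sum turn the integral into a two-loop lattice sum. In Section~\ref{s:large} we expand its kernel for large $N$. In Section~\ref{s:reg} we regularize the resulting integrals and solve for them.

Several ideas come from elsewhere. The series in Section~\ref{s:inst} is the Dyson series of the non-stationary Lam\'e equation, whose relation to torus conformal blocks is used in \cite{FLNO}. The shape of the two-loop sum was suggested by the integral equations of \cite{GMN,CNV}. The first order formula is a squashed version of the lattice sum of Dorigoni, Green and Wen \cite{DGW21}. The use of Green's formula in Section~\ref{s:reg} follows \cite{GV,GRV,DGW}.

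\subsection{Examples}

We have $P_{0,1}=\pi^{-1/2}$ and $P_{1,2}=-\frac1{16}\pi^{-1/2}$, which give the Eisenstein series in \eqref{first}. The next term is
\[
\mathcal G^{(2)}=\tfrac{117}{256}E(\tfrac32)-\tfrac{3375}{1024}E(\tfrac72).
\]
In the Appendix we find $\HH^{(1)}=\frac{27}{8}\E(4,\frac32,\frac32)$, and that $\E(7,\frac52,\frac32)$ occurs in $\HH^{(2)}$ with coefficient $-\frac{14175}{704}$. These numbers agree with those inferred in \cite{CGPWW,ACDGW}.

\subsection{Theta lifts and $L$-values}

By \cite{FKLR}, the Fourier coefficients of a single $\E$ generally contain $L$-values of holomorphic cusp forms. In \cite{ACDGW} these were seen to cancel in the computed terms of $\HH_N$, and every $\HH^{(k)}$ was conjectured to be a combination of certain four-dimensional lattice sums. We now describe these.

For $t\in\R_{>0}^3$ put
\[
\Theta(t)=\sum_{\substack{\gamma_i\in\Z+\Z\tau\\ \gamma_1+\gamma_2+\gamma_3=0}}e^{-\frac\pi y\sum t_i|\gamma_i|^2},\qquad
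\sigma_2=\sqrt{t_1t_2+t_2t_3+t_3t_1},\qquad \rho=\rho_1+i\rho_2=\frac{t_2+i\sigma_2}{t_1+t_2}.
\]
Then $\rho$ runs over the ideal triangle $\triangle$ with vertices $0,1,\infty$, and $d^3t=2\sigma_2^2\,d\sigma_2\,d^2\rho/\rho_2^2$. On the plane $d_1+d_2+d_3=0$ put
\[
|d|_\rho^2=\sigma_2^{-1}\textstyle\sum t_id_i^2=|d_1+\rho d_3|^2/\rho_2 .
\]
For a symmetric form $f$ of degree $2j$ on this plane, let $A_f(\rho)$ be its mean over the circle $|d|_\rho=1$. These are Zagier's local Maass functions \cite{GRV}. They satisfy $\Delta_\rho A_f=j(j+1)A_f$, and they are polynomials in $\rho_1$ and $\rho_2^{\pm1}$ whose exponents in $\rho_2$ lie in $\{j,j-2,\dots,-j\}$. Define $f_p$ by
\[
\rho_2\,\partial_{\rho_1}A_f\big|_{\rho_1=0}=\sum_pf_p\,\rho_2^p .
\]
Then $f_p=f_{-p}$, and only $p\in\{j-1,j-3,\dots,1-j\}$ occur. For such $p$ the \emph{theta lift} is
\begin{equation}\label{lift}
\LL_{f,p}(\tau)=\int_0^\infty\sigma_2^{p}\,d\sigma_2\int_\triangle\Theta\,A_f\,\frac{d^2\rho}{\rho_2^2}.
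\end{equation}
This integral is regularized in Section~\ref{s:reg}, which defines it up to an additive constant.

Next let $v,w\in\C^3$ have coordinate sum zero, with indices read modulo $3$. Let $e_i$ be the elementary symmetric polynomials and $Q=e_2(w)-e_2(v)$. Let $x_0(\omega)$ be the root of
\begin{equation}\label{cubic}
\textstyle\prod_i(x+v_i)=e^\omega\prod_i(x+w_i)
\end{equation}
that is holomorphic at $\omega=0$, and put
\[
\Ca=\det\Big(\frac1{v_i-w_j}\Big),\qquad G_k=\Ca\cdot x_0^{(k)}(0).
\]
We will see that for $k\ge1$ one has $G_k=\sum_{j\le3k}H_{k,j}/Q^{j+1}$, where $H_{k,j}$ is a form of degree $2j$ that is harmonic for $Q$. The cone $Q=0$ is parametrized by $v_{a+b}-w_{a-b}=\mathbf r_a\mathbf c_b$, where $\mathbf r,\mathbf c$ have coordinate sum zero. On the cone, $H_{k,j}$ is a finite sum of products $f(\mathbf r)g(\mathbf c)$ of symmetric forms of degree $2j$.

\begin{letterthm}\label{B}
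For every $k\ge1$,
\begin{equation}\label{B1}
\HH^{(k)}=\frac1\pi\sum_j\frac{4^j}{\binom{2j}{j}}\sum_{f\otimes g}\sum_p p^2g_p\,\LL_{f,p},
\end{equation}
where $f\otimes g$ runs over the terms of $H_{k,j}$. With a suitable choice of the additive constant,
\begin{equation}\label{B2}
\LL_{f,p}=\frac32\sum_{p'}f_{p'}\,\E^*\Big(j+1,\frac{1+p+p'}2,\frac{1+p-p'}2\Big).
\end{equation}
\end{letterthm}

The $L$-values of cusp forms are known to cancel in theta lifts of local Maass functions \cite[\S4.3]{DGW}. We do not reprove this. Together with Theorem~\ref{B}, it accounts for their absence from $\HH_N$ at every order.

\section{Preliminaries}

We fix a second point $\tau'=\tau_1'+iy'$ and write $\delta F=F(\tau)-F(\tau')$. We put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. In $\sum''$ the two end terms are halved. From now on $m$ denotes an integer, except in Pestun's value of $h$ below.

\subsection{The partition function}\label{s:Z}

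Let $\alpha$ run over the roots of $GL_N$. Put $x_\alpha=\alpha\cdot x$, $x_{ij}=x_i-x_j$ and $\V(x)=\prod_{i<j}x_{ij}$. For $\beta>0$ and a mass parameter $h$, put $\kappa=h(h+\beta-1)/\beta$ and
\begin{align*}
Z_N&=\int_{i\R^N}|\V(x)|^2e^{2\pi y\,x\cdot x/\beta}\,e^{\sum_\alpha\Lambda(x_\alpha)}\,\mathcal Z(x;q)\,\mathcal Z(-x;\bar q)\,|dx|,\\
\Lambda(x)&=\int_0^\infty(e^{sx}-1)\,\frac{e^{-\beta s}(e^{-hs}-1)+e^{-s}(e^{hs}-1)}{(1-e^{-s})(1-e^{-\beta s})}\,\frac{ds}s,\\
\mathcal Z(x;q)&=\prod_{n\ge1}(1-q^n)^{N\kappa}\sum_{\vec\lambda}q^{|\vec\lambda|}\prod_{\mathsf w}\frac{\mathsf w-\beta-h}{\mathsf w}.
\end{align*}
Here $\vec\lambda$ runs over $N$-tuples of Young diagrams, and $\mathsf w$ over the tangent weights at $\vec\lambda$ for $(\epsilon_1,\epsilon_2)=(1,\beta)$, as in \cite[(2.8), (2.10)]{SB}. This is the squashed sphere integral \cite[(2.3)]{CGPWW} with $\beta=b^2$. Pestun's integral is the case $\beta=1$, $h=im$. Other normalizations change $\log Z_N$ by terms that are independent of $\tau$ or have degree at most two in $m$.

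The integrand is a power series in $\kappa$. As usual, mass derivatives are taken under the integral and instanton sums; convergence is checked in Section~\ref{s:inst}. Write $\log Z_N=z_0+\kappa z_1+\kappa^2z_2+\cdots$ and $\ell=\log\beta$. Then
\begin{equation}\label{M}
\begin{gathered}
{}[h]\log Z_N=(1-\beta^{-1})z_1,\qquad \M:=\beta\,[h^2]\log Z_N=z_1+4\sinh^2(\ell/2)\,z_2,\\
\HH_N=24z_2|_{\ell=0}=12\,\partial_\ell^2(\M-z_1)\big|_{\ell=0}.
\end{gathered}
\end{equation}
In particular, terms of $\M$ or $z_1$ that do not depend on $\beta$ do not affect $\HH_N$.

\subsection{Poles of the instanton sum}

Each coefficient of $\mathcal Z$ in $q$ is a symmetric rational function of $x$. We use three known facts about it.
\begin{enumerate}
\item It is holomorphic in $(\beta,x)$ near $\R_{>0}\times i\R^N$. This follows by pushing the equivariant integral forward to the Uhlenbeck space \cite{NY}.
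\item As $x\to\infty$ along a generic ray, $\mathcal Z\to1$. This is the product formula for $N=1$ \cite{CO}.
\item For irrational $\beta$ its poles are simple and lie on the hyperplanes $x_\alpha=m+n\beta$ with $m,n\ge1$. For $x_\alpha=x_{uv}$ and $\hat x=x-n\beta\alpha$, the residue is \cite[(3.2)--(3.5)]{SB}
\[
q^{mn}\mathcal Z(\hat x)\,\frac{\prod_{i=-m}^{m-1}\prod_{j=1-n}^{n}(i+j\beta+h)}{\prod_{i=-m}^{m-1}\prod_{j=-n}^{\prime\,n-1}(i+j\beta)}
\prod_{l\ne u,v}\ \prod_{\zeta\in\{x_{vl},x_{lu}\}}\ \prod_{i=1}^m\prod_{j=1}^n\frac{\zeta+i+(j-1)\beta-h}{\zeta+i+j\beta},
\]
where the prime omits $i=j=0$.
\end{enumerate}
Call the coefficient of $(m+n\beta-x_\alpha)^{-1}$ the \emph{polar coefficient}. At $h=0$ the products telescope, and so do their logarithmic derivatives. It follows that the polar coefficient of $\V\mathcal Z$ is $hq^{mn}(1+hr+O(h^2))(\V\mathcal Z)(\hat x)$, where
\begin{equation}\label{r}
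\begin{split}
r={}&\sumh_{|i|\le m}\frac1{i+n\beta}+\sum_{l\ne u,v}\ \sumh_{0\le i\le m}\Big(\frac1{x_{vl}+i+n\beta}-\frac1{x_{vl}+i}\Big)\\
&-\sumh_{|j|\le n}\frac1{m+j\beta}+\sum_{l\ne u,v}\ \sumh_{0\le j\le n}\Big(\frac1{x_{vl}+j\beta}-\frac1{x_{vl}+m+j\beta}\Big).
\end{split}
\end{equation}

\subsection{Theta series}

Put $\vartheta(t)=\sum_{\gamma\in\Z+\Z\tau}e^{-\pi t|\gamma|^2/y}=t^{-1}\vartheta(1/t)$. Then $\delta\vartheta(t)\ll e^{-c(t+1/t)}$ and $\int_0^\infty t^{s-1}\delta\vartheta\,dt=\delta E^*(s)$.

Poisson summation gives $\Theta=\sum_{\mu,\nu}\Theta_{\mu,\nu}$, where $\mu\in\Z^3/\Z(1,1,1)$, $\nu\in\Z^3$ has sum zero, and
\begin{equation}\label{poisson}
\Theta_{\mu,\nu}=\frac y{\sigma_2}\,e(\mu\cdot\nu\,\tau_1)\exp\big(-\pi y(\sigma_2|\nu|_\rho^2+\sigma_2^{-1}|\mu^\perp|_\rho^2)\big),\qquad \mu^\perp=(\mu_{23},\mu_{31},\mu_{12}).
\end{equation}
The function $\sigma_2\Theta$ is invariant under $\sigma_2\mapsto1/\sigma_2$ and under $GL_2(\Z)$ acting on $\rho$. It satisfies $\Delta_\tau\Theta=\Delta_\rho\Theta$. By the formula of Dixon, Kaplunovsky and Louis \cite{DKL},
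\begin{equation}\label{DKL}
\int_\triangle\sigma_2\,\delta\Theta\,\frac{d^2\rho}{\rho_2^2}=-3\,\delta\log(y|\eta(\tau)|^4),\qquad\text{independently of }\sigma_2 .
\end{equation}

Write $t=t_1+t_2$ when no confusion can arise, and $t_*=2t+1/t$. We call the region $t_2+t_3\ge t_*$ and its two cyclic images the \emph{corners}. They are disjoint and lie in $\sigma_2\ge1$. If $\sigma_2\ge1$ and $t_3$ is the largest coordinate, the terms of $\Theta$ with $\gamma_3\ne0$ contribute $O(e^{-ct_3})$. Hence, for $\sigma_2\ge1$,
\begin{equation}\label{corner}
\delta\Theta(\beta t_1,\beta t_2,\beta t_3)=\sum_{\rm cyclic}\delta\vartheta(\beta(t_1+t_2))\,1_{t_2+t_3\ge t_*}+O(e^{-c\max t_i}).
\end{equation}
The same holds for derivatives in $\beta$.

\subsection{Weyl operators and the kernel}

Consider the Hilbert space $L^2(i\R^N,e^{2\pi y\,x\cdot x/\beta})$, with annihilation operators $\mathsf a_j$ and number operator $\hat N$. The polynomial $\V$ is the Slater determinant of the first $N$ Hermite polynomials. It spans the lowest eigenspace of $\hat N$ on antisymmetric functions. Let $\langle\cdot\rangle$ be the expectation in this state, and put $W_j(\xi)=\exp i(\xi\mathsf a_j^\dagger+\bar\xi\mathsf a_j)$.

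For $\xi_1+\xi_2+\xi_3=0$ put $u_i=|\xi_i|^2$, $\phi=\operatorname{Im}\bar\xi_1\xi_2$ and $d\xi=d^2\xi_1d^2\xi_2/\pi^2$. Then $W_j(\xi_1)W_j(\xi_2)=e^{-i\phi}W_j(\xi_1+\xi_2)$. Define
\[
F_2(|\xi|^2)=\sum_{i\ne j}\langle W_i(\xi)W_j(-\xi)\rangle,\qquad F_3=\sum_{i,j,l\text{ distinct}}\langle W_i(\xi_1)W_j(\xi_2)W_l(\xi_3)\rangle .
\]
These are polynomials times $e^{-|\xi|^2}$ and $e^{-\sum u_i/2}$, and they depend only on $N$. Put $\hat F_2(t)=\int_0^\infty e^{-tu}F_2\,du$. Our kernel is
\begin{equation}\label{K}
\K_N(t_1,t_2,t_3)=\int e^{-\sum t_iu_i}\,\phi\sin\phi\,\Big(F_3+\cos\phi\sum_iF_2(u_i)\Big)\,d\xi .
\end{equation}

We need a contour integral for it. With rows and columns labelled $1,3$, let
\[
Y=\begin{pmatrix}t_1+t_2&t_2+B\\t_2-B&t_2+t_3\end{pmatrix},\qquad Y'=Y+\begin{pmatrix}1&\frac12\\\frac12&1\end{pmatrix},\qquad
\hat F_3=\int e^{-\sum\xi_aY_{ab}\bar\xi_b}F_3\,d\xi .
\]
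The function $\hat F_3$ is symmetric in the $t_i$ and even in $B$. For $v\in\C^3$ define $w=v-d$ and $X=(v+w)/2$ by
\begin{equation}\label{plane}
d_1+d_2+d_3=0,\qquad X_a-X_2=Y_{a1}d_1+Y_{a3}d_3\quad(a=1,3).
\end{equation}
In the Bargmann representation, $W(\xi)p(v)=e^{-|\xi|^2/2+i\xi v}p(v+i\bar\xi)$. So the Gaussian average of $W_1W_2W_3$ sends a polynomial $p(v)$ to $p(w)/\det Y'$. Taking the antisymmetrized trace over degrees less than $N$ gives
\begin{equation}\label{torus}
\hat F_3=\oint\det\big(k_N(v_i,w_j)\big),\qquad k_N(v,w)=\frac{1-(w/v)^N}{v-w}.
\end{equation}
Here $\oint$ is taken over $|v_i|=1$ against $d^3v/((2\pi i)^3\det Y')$, which is $dX_2\,dd_1\,dd_3/(2\pi i)^3$ up to orientation. The same formula in two variables, with $d_2=-d_1$ and $X_1-X_2=td_1$, gives $\hat F_2(t)$. Exchanging $w_1$ and $w_2$ in it shows that $\hat F_2(1/t)=-t\hat F_2(t)$.

Put $\sigma=\frac12-B+i\sigma_2$. The matrix $M_{ab}=v_{a+b}-w_{a-b}$ has columns
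\begin{equation}\label{columns}
d,\qquad d'=(J+B-\tfrac12)d,\qquad -d-d',\qquad\text{where }(Jd)_i=t_{i+1}d_{i+1}-t_{i-1}d_{i-1},\quad J^2=-\sigma_2^2 .
\end{equation}
A cyclic shift of the columns permutes the $v_i$ and the $w_i$ evenly. It fixes $\rho$, and it moves $\sigma$ by a rotation of $\triangle$. The Jacobian of $d\mapsto d'$ is $|\sigma|^2$, so $\sigma_2\hat F_3$ is invariant under this rotation. Being even in $B$, it is also invariant under $\sigma\mapsto1/\bar\sigma$.

Let $t^{(a)}=t_1+t_2+t_3-t_a$. Define nine functions $T_{ij}$ by letting $T_{a+b,a-b}$, for $b=0,1,2$, be
\[
\hat F_2(t^{(a)}),\qquad -\frac1{t^{(a)}}\hat F_2\Big(\frac{|\sigma|^2}{t^{(a)}}\Big),\qquad -\frac1{t^{(a)}}\hat F_2\Big(\frac{|1-\sigma|^2}{t^{(a)}}\Big).
\]
Let $\cof_{ij}$ denote the cofactors of the matrix in \eqref{torus}. Then $T_{ij}$ is the integral of the residue of $\cof_{ij}/(v_i-w_j)$ along $v_i=w_j$. This is clear for $i=j$, and the other cases follow by shifting columns.

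In \eqref{K}, the term with $F_2(u_3)$ is a Gaussian integral in $\xi_1$. It equals $-\frac12t^{-2}\hat F_2'((1+\sigma_2^2)/t)$. Therefore
\begin{equation}\label{Phi}
\K_N=-\tfrac12\partial_B\Phi\big|_{B=1/2},\qquad \Phi=\hat F_3-\tfrac12\sum_{i,j}T_{ij}.
\end{equation}
Since $\sigma_2\Phi$ is invariant under $\sigma\mapsto1/\bar\sigma$, we obtain
\begin{equation}\label{dual}
\K_N(t_1/\sigma_2^2,\,t_2/\sigma_2^2,\,t_3/\sigma_2^2)=\sigma_2^4\,\K_N(t_1,t_2,t_3).
\end{equation}

\section{The correlator at finite $N$}\label{s:finite}

We first prove an exact formula. Theorems~\ref{A} and~\ref{B} are derived from it in the two sections that follow.

\begin{thm}\label{finite}
Put $\mathcal F(\beta)=\frac12\int_0^\infty\delta\vartheta(\beta t)\hat F_2(t)\,dt$. Up to terms independent of $\beta$,
\[
\delta z_1=\frac{\mathcal F(\beta)}{1-\beta^{-1}},\qquad
\delta\M=\frac\beta3\int_{\R_{>0}^3}\delta\Theta(\beta t)\,\K_N(t)\,d^3t .
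\]
\end{thm}

\subsection{Toward Theorem \ref{finite}: the instanton sum}\label{s:inst}

A \emph{step} is a triple $\mathsf s=(\alpha,m,n)$ with $m\ge0$ and $n\ge1$. Its weight $\varpi$ is $1$ if $m\ge1$ and $\frac12$ if $m=0$. Steps with $m=0$ are restricted to $n\le J$, where now $J$ is a large cutoff. Put
\[
T_\nu p(x)=p(x-\beta\nu),\qquad D_{\nu,k}=k+\tfrac\beta2\nu\cdot\nu-\nu\cdot x,\qquad D_{\mathsf s}=D_{n\alpha,mn}=n(m+n\beta-x_\alpha),
\]
\[
\A=\sum_{\mathsf s}\frac{\varpi nq^{mn}}{D_{\mathsf s}}T_{n\alpha},\qquad
\A_2=\sum_{\mathsf s,\mathsf s':\ k\ge1}\frac{\varpi\varpi'nn'q^k}{D_{\mathsf s}D_{\nu,k}}T_\nu,
\]
where $\nu=n\alpha+n'\alpha'$ and $k=mn+m'n'$. Split $\A=\A^0+\A^+$ according to whether $m=0$ or $m\ge1$. Finally put
\[
\lambda_0=-\frac12\sum_\alpha\sum_{n\le J}\frac1{n\beta-x_\alpha},\qquad \lambda_1=\sum_\alpha\sum_{m\le J}\frac1{m-x_\alpha}.
\]
We have $\A^0\V=\lambda_0\V$, because the difference is an antisymmetric polynomial of degree less than $\deg\V$.

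\begin{lem}\label{inst}
Coefficientwise in $q$,
\[
\V\mathcal Z=\V+h(1+h/\beta)\A^+\V+h^2\lim_{J\to\infty}(\A_2\V-\lambda_0\A^+\V)+O(h^3).
\]
\end{lem}

\begin{proof}
\emph{The limit.} Index the steps with $m=0$ by vectors $j\alpha'$, with $\alpha'$ positive and $j\ne0$. Given $\mathsf s$ with $m\ge1$, put $j^*=j+n\,\alpha\cdot\alpha'$. Then $\nu=n\alpha+j\alpha'=n\,s_{\alpha'}\alpha+j^*\alpha'$, and $D_{\nu,mn}-D_{\mathsf s}=j(j^*\beta-x_{\alpha'})$. So the terms of $\A_2$ containing a step with $m=0$ add up to
\[
\A^+\A^0+\sum_{\mathsf s,\alpha'}\sum_{j\in\Z}\frac{nq^{mn}\,(\sgn_Jj^*-\sgn_Jj)}{2(j^*\beta-x_{\alpha'})D_{\nu,mn}}T_\nu,\qquad \sgn_Jj=1_{|j|\le J}\sgn j .
\]
Only $|j|\le2n$ and $||j|-J|\le2n$ contribute. The latter terms, applied to $\V$, give an antisymmetric function that is $O(J^{\deg\V-3})$ for $|x|\le cJ$. It vanishes to order $\deg\V$ at $0$, so it is $O(J^{-3}|x|^{\deg\V})$ there. The same bound is clear for larger imaginary $x$.

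Also, the sums in $\A^+\lambda_0-\lambda_0\A^+$ telescope. Hence the limit exists, locally uniformly away from the poles and in $L^2$. It is a rational function of degree less than $\deg\V$.

We may assume that $\beta$ is irrational. By facts (2) and (3), it now suffices to compare polar coefficients. At order $h$ they agree, so we consider order $h^2$.

\emph{Poles from $D_{\mathsf s}$.} On $D_{\mathsf s}=0$ we have $D_{\nu,k}=D_{\mathsf s'}(\hat x)$. For $m=0$, the polar coefficient in $\A_2\V$ is therefore $\frac12(\A^+\V)(\hat x)=-\frac12\A^+\V$, which cancels against $-\lambda_0\A^+\V$. For $m\ge1$, the two terms together give
\[
q^{mn}\big[(\A^+\V)(\hat x)+(\lambda_0(\hat x)-\lambda_0(x))\V(\hat x)\big].
\]
As $J\to\infty$, the difference $\lambda_0(\hat x)-\lambda_0(x)$ tends to the second line of \eqref{r}.

\emph{Poles from $D_{\nu,k}$.} Put $\varkappa(m,n)=\frac12(\sgn m+\sgn n)$. We distinguish cases by the number of nonzero entries of $\nu$. If there are four, the two orders of the steps add up to a multiple of $(D_{\mathsf s}D_{\mathsf s'})^{-1}$, and there is no pole.

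Suppose there are three, $\nu_1,\nu_2,\nu_3$. A pair of steps is given by a common index $c$ and a vector $\mu\in\Z^3/\Z(1,1,1)$ with $\mu\cdot\nu=k$. If $a,b$ are the other indices, the pair has weight $|\varkappa(\mu_{ac},\nu_a)\varkappa(\mu_{bc},\nu_b)|$. On $D_{\nu,k}=0$ write
\[
x_i-\mu_i=\tfrac\beta2\nu_i+\tfrac \varsigma3(\nu_{i+1}-\nu_{i-1})+\text{const}.
\]
Then $D_{\mathsf s}$ and $D_{\mathsf s'}$ equal $-\nu_a\nu_b(\frac\beta2\pm\varsigma)$. So the coefficient of $q^kD_{\nu,k}^{-1}T_\nu$ for a given $\mu$ is $-\beta/(\frac{\beta^2}4-\varsigma^2)$ times
\[
\sum_c\varkappa(\mu_{ac},\nu_a)\varkappa(\mu_{bc},\nu_b)=\frac14\sum_c\sgn(\mu_{ac}\mu_{bc})+\frac14\sum_c\sgn(\nu_a\nu_b)=\frac14-\frac14=0 .
\]
Here we used $\mu\ne0$.

Finally let $\nu=n\alpha$ with $n\ge1$. Pairs of steps through a third index $l$ occur only when $k=mn$, and they give the sum over $l$ in the first line of \eqref{r}. Pairs of steps parallel to $\alpha$ give $q^k\V(\hat x)$ times
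\begin{equation}\label{collinear}
-\sum_{\substack{n_1+n_2=n,\ n_1n_2\ne0\\ m_1n_1+m_2n_2=k}}\frac{\varkappa(m_1,n_1)\varkappa(m_2,n_2)}{n\beta+m_2-m_1}.
\end{equation}
Drop the condition $n_1n_2\ne0$ for the moment, and fix $i=m_2-m_1\ne0$. The solutions fall into orbits under translation of $(m_1,m_2,n_1,n_2)$ by $(i,i,n,-n)$. Put $a_j=\sgn(m_1+ji)$ and $b_j=\sgn(n_1+jn)$. An orbit contributes a multiple of
\[
\sum_j(a_j+b_j)(a_{j+1}-b_{j-1})=\sum_j(a_ja_{j+1}-1)-\sum_j(b_jb_{j-1}-1)+\sum_j(a_{j+1}b_j-a_jb_{j-1})=-2+2+0=0 .
\]
The terms with $i=0$ and those with $n_1n_2=0$ exist only if $k=mn$. In that case they show that \eqref{collinear} equals $-1/\beta+\sum''_{|i|\le m}(i+n\beta)^{-1}$. The term $h^2\A^+\V/\beta$ cancels $-1/\beta$, and we have recovered all of \eqref{r}.
\end{proof}

The proof writes the coefficient of $h^2q^k$ as a sum of $k^{O(1)}$ terms, each a polynomial divided by at most two linear forms. By fact (1) and the submean property of $|\cdot|^{1/4}$, this coefficient is $(1+k+|x|)^{O(1)}$ for imaginary $x$, locally uniformly for complex $\beta$ near $\R_{>0}$. By the maximum principle in $\beta$, so is the coefficient of $\kappa^2q^k$. Thus $z_1$ and $z_2$ are well defined and analytic in $\beta$.

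\subsection{Toward Theorem \ref{finite}: the Gaussian integral}

Put $c=\sqrt{4\pi y/\beta}$, $\hat m=m\sqrt{\pi y/\beta}$, $\hat n=n\sqrt{\pi\beta y}$ and $\Omega=\sqrt{u+\hat n^2}$. Define
\[
\mathsf X(\xi)=\sum_{i\ne j}W_i(\xi)W_j(-\xi),\qquad \mathsf X_r(u)=r^{\hat N}\mathsf X(\sqrt u)\,r^{-\hat N}.
\]
Writing $x$ and $\partial_x$ in terms of $\mathsf a$ and $\mathsf a^\dagger$ gives
\[
\sum_\alpha e^{s(x_\alpha-n\beta)}T_{n\alpha}=\mathsf X_r(u),\qquad u=\frac{s(s+4\pi yn)}{c^2},\qquad r^2=\frac s{s+4\pi yn}.
\]
Insert $n/D_{\mathsf s}=\int_0^\infty e^{-sD_{\mathsf s}/n}ds$ in $\A$. We get
\begin{equation}\label{vertex}
\A+\lambda_1+\A^\dagger=\sum_{(m,n)\ne(0,0)}\int_0^\infty\mathsf X_r(u)\,d\mathfrak m_{m,n},\qquad
d\mathfrak m_{m,n}=\frac c2\,e(mn\tau_1)\,e^{-2|\hat m|\Omega}\frac{du}{2\Omega}.
\end{equation}
Here $r^2=(\Omega-\epsilon\hat n)/(\Omega+\epsilon\hat n)$ with $\epsilon=\sgn m$. When $m=0$ we average over $\epsilon=\pm1$, here and below. We may include $(m,n)=(0,0)$: this term multiplies by a measure supported on $\V=0$, so it kills $\V$.

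The operator $\A_2$ is the product of two such integrals, ordered so that $s/n$, or equivalently $r$, is larger on the left. Since $\mathsf X$ preserves antisymmetry, the connected expectation of an ordered product is
\[
\langle\mathsf X_{r_1}(u_1)\mathsf X_{r_2}(u_2)\rangle_{\rm conn}=\mathcal C(r_2/r_1),\qquad
\mathcal C(\zeta)=\sum_{j\ge1}\zeta^j\langle\mathsf X(\sqrt{u_1})\,\Pi_j\,\mathsf X(\sqrt{u_2})\rangle .
\]
Here $\Pi_j$ projects onto $\hat N=\deg\V+j$. The function $\mathcal C$ is even and has real coefficients.

Up to a constant, $\sum_\alpha\Lambda(x_\alpha)=h(\lambda_1+2\lambda_0)+h^2\lambda_2+O(h^3)$ in the limit $J\to\infty$, where
\begin{equation}\label{lambda2}
\langle\lambda_2\rangle=\int_0^\infty\frac s2\Big(\frac1{e^s-1}+\frac1{e^{\beta s}-1}+\frac2{(e^s-1)(e^{\beta s}-1)}\Big)\big(F_2(s^2/c^2)-F_2(0)\big)\,ds .
\end{equation}
By Lemma~\ref{inst},
\[
e^{h\lambda_0}\V\mathcal Z=\V+h\A\V+h^2(\A_2+\beta^{-1}\A^++\tfrac12\lambda_0^2)\V+\cdots .
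\]
Pair this with its conjugate against $e^{h\lambda_1+h^2\lambda_2}$ and take the logarithm. The result is
\begin{equation}\label{second}
[h^2]\log Z_N=\langle\lambda_2\rangle+\frac2\beta\operatorname{Re}\langle\A^+\rangle+2\Var\lambda_0+\mathcal O,\qquad
\mathcal O=\frac12\sum_{\substack{m_1,n_1,m_2,n_2\\(m_1,m_2)\ne(0,0)}}\iint\mathcal C(\zeta)\,d\mathfrak m_{m_1,n_1}d\mathfrak m_{m_2,n_2},
\end{equation}
where $\zeta=\min(r_1/r_2,r_2/r_1)$.

\begin{lem}\label{sunset}
Put $S(\mu,\nu)=\frac13\int\Theta_{\mu,\nu}(\beta t)\K_N(t)\,d^3t$. Then $\delta[h^2]\log Z_N=\sum_{(\mu,\nu)\ne(0,0)}\delta S(\mu,\nu)$.
\end{lem}

\begin{proof}
\emph{The ordered terms.} We recover $\mathcal C(\zeta)$ from the unit circle by
\[
\mathcal C(\zeta)=\int_0^{2\pi}\operatorname{Im}\mathcal C(e^{i\theta})\,\frac{\sin\theta}{\frac12(\zeta+\zeta^{-1})-\cos\theta}\,\frac{d\theta}{2\pi},\qquad
\frac{\zeta+\zeta^{-1}}2=\frac{\Omega_1\Omega_2-\epsilon_1\epsilon_2\hat n_1\hat n_2}{\sqrt{u_1u_2}} .
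\]
If $\theta=\arg(\xi_2/\xi_1)$, then $2i\operatorname{Im}\mathcal C(e^{i\theta})=\langle[\mathsf X(\xi_1),\mathsf X(\xi_2)]\rangle$. Only non-orthogonal roots contribute to this commutator, so
\[
\operatorname{Im}\mathcal C(e^{i\theta})=-G(\xi_1,\xi_2)-G(\xi_1,-\xi_2),\qquad G=2\sin\phi\,F_3+\sin2\phi\,F_2(u_3).
\]
Put $\mu=(m_1,m_2,0)$, $\nu=(n_1,n_2,-n_1-n_2)$, $\Omega_i=\sqrt{u_i+\hat\nu_i^2}$ and $\epsilon_{ij}=\sgn\mu_{ij}$. The two terms $G$ contribute equally to $\mathcal O$, by the symmetry $(m_2,n_2,\xi_2)\mapsto-(m_2,n_2,\xi_2)$. Hence
\begin{equation}\label{cut}
\mathcal O=\frac{c^2}2\sum_{\mu\ne0,\,\nu}e(\mu\cdot\nu\,\tau_1)\int\phi\,G\,I_3\,d\xi,\qquad
I_3=\frac{e^{-2|\hat\mu_{13}|\Omega_1-2|\hat\mu_{23}|\Omega_2}}{4\Omega_1\Omega_2\big(\Omega_3^2-(\epsilon_{13}\Omega_1+\epsilon_{23}\Omega_2)^2\big)} .
\end{equation}
The angular integral of $\phi^2|I_3|$ is at most a constant times $\min(u_1/\Omega_1^2,u_2/\Omega_2^2)$ times the exponential in $I_3$. Since $G$ decays in $u_3$, the sum converges absolutely.

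\emph{Comparison with $S(\mu,\nu)$.} Define $I_1$ and $I_2$ by permuting indices. By \eqref{poisson},
\[
\int e^{-\sum t_iu_i}\Theta_{\mu,\nu}(\beta t)\,d^3t=c^2e(\mu\cdot\nu\,\tau_1)\int_\R\prod_{i=1}^3\frac{e^{-\Omega_i|x-2\hat\mu_i|}}{2\Omega_i}\,dx=c^2e(\mu\cdot\nu\,\tau_1)(I_1+I_2+I_3).
\]
The second equality follows by integrating over each interval between the points $2\hat\mu_i$. Since $F_3$ is symmetric, its contributions to $\mathcal O$ and to $\sum_{\mu\ne0}S(\mu,\nu)$ agree. It follows that $\sum_{\mu\ne0}S(\mu,\nu)-\mathcal O$ equals
\begin{equation}\label{extra}
\frac{c^2}2\sum_{\mu\ne0,\,\nu}e(\mu\cdot\nu\,\tau_1)\int\phi\sin2\phi\,F_2(u_3)\,(I_1+I_2)\,d\xi .
\end{equation}

The terms of \eqref{extra} with $\mu_{12}\ne0$ converge absolutely, by the bound above. They cancel in pairs. Indeed, $I_2$ is odd under $(\mu_{12},\nu_1,\xi_1)\mapsto-(\mu_{12},\nu_1,\xi_1)$ at fixed $(\mu_{32},\nu_3,\xi_3)$, while the other factors are even. The same argument applies to $I_1$.

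For $\mu=(0,0,m)$ we have
\[
I_1+I_2=\frac{e^{-2|\hat m|\Omega_3}}{2\Omega_3}\int_\R\frac{e^{-(\Omega_1+\Omega_2)|x|+\Omega_3x}}{4\Omega_1\Omega_2}\,dx .
\]
Here the $\xi_1$-integral is oscillatory. We insert $e^{-\varepsilon u_1}$ and let $\varepsilon\to0$; in $S(\mu,\nu)$ this only shifts $t_1$ in the kernel by $\varepsilon$. Write
\[
\frac{e^{-\Omega_i|x|}}{2\Omega_i}=\int_0^\infty\frac{e^{-t_i\Omega_i^2-x^2/4t_i}}{\sqrt{4\pi t_i}}\,dt_i,\qquad t_1=(1-\varsigma)t,\quad t_2=\varsigma t .
\]
The integrals over $x$ and $\xi_1$ are then Gaussian. The term of \eqref{extra} becomes $c\int\Pi\,F_2\,d\mathfrak m_{m,\nu_3}$, where
\[
\Pi=\int_0^1d\varsigma\int_0^\infty\frac{u\,e^{-u/t-t(\hat\nu_1+\varsigma\hat\nu_3)^2}}{\sqrt{4\pi}\,t^{3/2}}\,dt=\frac{\sqrt u}2\int_0^1e^{-2\sqrt u\,|\hat\nu_1+\varsigma\hat\nu_3|}\,d\varsigma .
\]
If $\nu_3\ne0$, then $c\sum_{\nu_1}\Pi=1/\beta$. These terms therefore add up to $\frac2\beta\operatorname{Re}\langle\A^+\rangle$. The terms with $\nu_3=0$ are
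\[
\int_0^\infty\frac s2\,e^{-s(m+\beta|\nu_1|)}F_2(s^2/c^2)\,ds,\qquad m\ge1,\ \nu_1\in\Z .
\]
Apart from constants independent of $\tau$, they add up to \eqref{lambda2} without its middle term.

\emph{The terms with $\mu=0$.} It remains to match $2\Var\lambda_0$ and the middle term of \eqref{lambda2}. The part $\nu=0$ of the computation above reads
\[
\sum_{\mu\ne0}S(\mu,0)=\frac12\Var\lambda_1+\int_0^\infty\frac{s/2}{e^s-1}F_2(s^2/c^2)\,ds .
\]
Replace $\beta$ by $1/\beta$ and multiply by $\beta^{-2}$. By \eqref{dual}, the left side becomes $\sum_{\nu\ne0}S(0,\nu)$. After rescaling $x$ and $s$ by $\beta$, the right side becomes the two missing terms, up to a constant.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{finite}}

The term $\beta S(0,0)$ does not depend on $\beta$, so we may add it. We must then interchange the sum over $(\mu,\nu)$ with the integral. By symmetry, we work in the part of $\triangle$ nearest to $\infty$. There
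\[
\sigma_2\sum_{\mu,\nu}|\Theta_{\mu,\nu}|\ll\sigma_2+\sigma_2^{-1}+\rho_2 .
\]
The term $\rho_2$ can be dropped if we omit the pairs with $\nu_3=\mu_{12}=0$. From \eqref{K} and the formula for its two-body terms,
\[
\K_N=\frac{F_2(0)}{2(1+\sigma_2^2)^2}+O\Big(\frac1{(1+\sigma_2^2)^2}\Big(\frac{\sigma_2+\sigma_2^{-1}}{\rho_2}\Big)^{1/2}\Big).
\]
So everything converges absolutely, except for the leading term of $\K_N$ against the omitted pairs.

For those, cut off at $\rho_2=R$. They depend on $y$ only through $r=\rho_2/y$, once the factor $y$ is absorbed in $d\rho_2/\rho_2^2$. Their contribution to $\beta\sum\delta S$ from $\rho_2>R$ is thus a constant multiple of
\[
\int_0^\infty\frac{\sigma_2\,d\sigma_2}{(1+\sigma_2^2)^2}\int_{R/y}^{R/y'}\frac{dr}{r^2}\sum_{m,n\in\Z}e^{-\pi(\beta\sigma_2n^2+m^2/\beta\sigma_2)/r}.
\]
The inner sum is asymptotic to $r$. The limit as $R\to\infty$ is therefore a multiple of $\log(y/y')$ that does not depend on $\beta$. This proves the formula for $\M$.

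At first order, \eqref{vertex} gives $\delta[h]\log Z_N=\sum_{m,n}\delta\int F_2\,d\mathfrak m_{m,n}$, and
\[
\int F_2\,d\mathfrak m_{m,n}=\frac12\int_0^\infty\sqrt{\frac y{\beta t}}\;e(mn\tau_1)\,e^{-\hat m^2/t-t\hat n^2}\hat F_2(t)\,dt .
\]
These are the terms of the Poisson expansion of $\vartheta(\beta t)$. The same cutoff argument, applied to $n=0$ and to $m=0$, gives $\delta[h]\log Z_N=\mathcal F(\beta)+(c_1+c_2/\beta)\log(y/y')$ with constants $c_1,c_2$. Both $[h]\log Z_N$ and $\mathcal F$ vanish at $\beta=1$, so $c_2=-c_1$. This proves the formula for $z_1$. \qed

\section{The kernel at large $N$}\label{s:large}

By \eqref{dual}, the integral for $\delta\M$ equals $\beta\mathcal I(\beta)+\beta^{-1}\mathcal I(1/\beta)$, where $\mathcal I=\frac13\int_{\sigma_2\ge1}\delta\Theta(\beta t)\K_N\,d^3t$. Let $\mathcal R$ be the error term in \eqref{corner}. Then
\begin{equation}\label{I}
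\mathcal I(\beta)=\frac13\int_{\sigma_2\ge1}\mathcal R\,\K_N\,d^3t+\int_0^\infty\delta\vartheta(\beta t)\,b[\K_N](t)\,dt,\qquad
b[K](t)=\int_0^tdt_2\int_{t_*}^\infty K\,dY_{33}.
\end{equation}
The expansion of $\K_N$ is not uniform as $Y_{33}\to\infty$, so $b[\K_N]$ must be treated separately. It is the source of all half-integer powers of $N$.

Restrict $G_k$ to the real plane \eqref{plane} with $\sum v_i=0$. On this plane $Q=\sum t_id_i^2$. For a function $G$ homogeneous of degree $-2$, put
\[
[G]=\frac1{4\pi^2}\,\mathrm{PV}\!\int_0^\pi G\big|_{(d_1,d_3)=(\cos\theta,\sin\theta)}\,d\theta .
\]
The principal value is the mean of the two contours passing above and below the real poles. For $G=G_k$ or $G=G_kd_1/d_3$, it is given by the difference of the residues at the two zeros of $Q$. So it is smooth for $\sigma_2>0$, and it equals $\sigma_2^{-1}$ times a rational function of $Y$. In particular, it expands at $Y_{33}=\infty$ in odd powers of $\sqrt{Y_{33}}$. Put
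\[
K_{-1}=-\frac1{2(1+\sigma_2^2)^2},\qquad K_k=-\frac12\partial_B[G_k]\big|_{B=1/2}\quad(k\ge0).
\]
For $k\ge0$, define $b[K_k]$ by discarding these odd powers at the upper limit. Let $\F(t)$ be $-t^{-1/2}$ times the series \eqref{P}.

\begin{prop}\label{kernel}
Uniformly for $\sigma_2\ge1$ and $0\le t_i\le(\log N)^3$,
\[
\K_N\sim\sum_{k\ge-1}N^{-k}K_k .
\]
Uniformly for $t+1/t\le(\log N)^2$,
\[
\hat F_2(t)\sim N(1-t^{-1})+\F(t),\qquad
b[\K_N]\sim\sum_{k\ge-1}N^{-k}b[K_k]-\tfrac14(N\partial_N+t\partial_t)\F .
\]
Here uniformly means that every power of $N$ is saved by taking enough terms.
\end{prop}

We prove this in five parts. Until Section~\ref{s:unif} we assume $0\le B\le\frac12$ and that $Y$ is \emph{generic}. This means that the coefficients of the $w_j$ as linear forms in $v$, and the angles between the nine lines $v_i=w_j$ in the plane \eqref{plane}, are at least $N^{-\varepsilon}$, for a small fixed $\varepsilon$. All implied constants and reciprocal radii below are then $N^{O(\varepsilon)}$.

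\subsection{An exact decomposition}

Multiplied by $\det Y'$, the coefficients of the $w_j$ are $\sigma_2^2+t_i+B^2-\frac14$ and $t_i+\frac12\pm B$. So each $w_j$ is a strict convex combination of $v_1,v_2,v_3$. Similarly,
\begin{equation}\label{d3}
d_3\det Y'=Y'_{11}(v_3-v_2)-Y'_{31}(v_1-v_2)=Y'_{11}(v_3-v_0),
\end{equation}
where $v_0$ is a strict convex combination of $v_1$ and $v_2$ that does not depend on $Y_{33}$.

View $\oint$ as an integral over a two-dimensional torus in $\mathbb P^2$. The nine complex lines $v_i=w_j$ meet this torus only at the point $\mathbf 1=(1:1:1)$. The function $z=\prod w_i/v_i$ satisfies $|z|\le1-cr^2$, where $r$ is the distance to $\mathbf 1$.

Near $\mathbf 1$ we tilt the torus, by giving the polar angle a small imaginary part. We choose its sign so that $\operatorname{Re}(1-w_j/v_i)$ increases in the directions where the linear part of $1-w_j/v_i$ vanishes. On the tilted cycle $|v_i-w_j|\gg r$, and the bound on $z$ persists.

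Let $g=1$ or $g=d_1/d_3$. For each permutation $\pi$, apply the identity
\[
\textstyle\prod(1-z_i)=(1-z_1z_2z_3)+\sum_{i<j}(1-z_i)(1-z_j)-\sum(1-z_i)
\]
with $z_i=(w_{\pi i}/v_i)^N$. Each of the three groups is $O(r^2)$, so each gives a convergent integral. We claim that
\begin{equation}\label{decomp}
\oint g\det k_N=\oint g\,\Ca\,(1-z^N)+\sum_{i,j}\oint\frac{g\cof_{ij}}{v_i-w_j}+N\cdot(\text{a function of }Y).
\end{equation}
To evaluate the second and third groups, multiply $w_j$ and $v_0$ in the denominators by $1-\eta$. The limit $\eta\to0$ is dominated on the tilted cycle. For $\eta>0$ we may return to the torus and take residues.

In a term of the third group, fix the $v_i$ that occurs in $z_i$. The numerator is then a polynomial in the other two variables. Integrating over them gives residues at points within $O(\eta)$ of $\mathbf 1$. After rescaling by $\eta$, only the linear part of $1-z_i$ survives in the limit. That part is proportional to $N$, which proves \eqref{decomp}.

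In the second group, $\cof_{ij}$ is a polynomial in $v_i$, and we integrate over $v_i$ first. The pole $v_i=w_j$ gives $g_{ij}T_{ij}$, where $g_{ij}$ is the constant value of $g$ on that line. By \eqref{d3}, the pole of $g=d_1/d_3$ is enclosed only when $i=3$. For $i=3$ and $j\ne3$, it adds a residue that is independent of $Y_{33}$.

For $i=j=3$ and $g=d_1/d_3$ the pole is double. The term is $\oint d_1\partial_{d_3}\cof_{33}$, the derivative being taken at fixed $X_2$ and $d_1$. Regard $\cof_{33}$ as a function of $X_1,X_2,d_1,d_2$, so that $\partial_{d_3}=Y_{13}\partial_{X_1}-\partial_{d_2}$. By the symmetry $1\leftrightarrow2$, we may replace $-\partial_{d_2}$ by $\frac12(\partial_{d_1}-\partial_{d_2})$. The total derivative in $d_1$ is $\partial_{d_1}-\partial_{d_2}+t\partial_{X_1}$. Integrating by parts, the term equals
\begin{equation}\label{U}
\mathcal U\hat F_2(t),\qquad \mathcal U=(Y_{13}-\tfrac t2)\partial_t-\tfrac12 .
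\end{equation}

The same decomposition in two variables gives
\[
\hat F_2(t)=N(1-t^{-1})-\frac{1-t^{-2}}{2\pi}\int_\R\frac{1-z^N}{x^2}\,dx,\qquad z=\frac{4+(t-1)^2x^2}{4+(t+1)^2x^2}.
\]
The coefficient of $N$ is fixed by the vanishing of $\hat F_2$ for $N=1$. Integrating by parts and putting $z=e^{-\omega}$ proves the stated expansion of $\hat F_2$. Thus $\F$ is the Laplace expansion at $d_1=0$ of $\oint\Ca_2z^N$. Here $\Ca_2$ is the $2\times2$ Cauchy determinant, and its double pole is taken as a finite part.

\subsection{Laplace's method}

Write a point of $\mathbb P^2$ as $x\mathbf 1+v$ with $\sum v_i=0$. The first integral in \eqref{decomp} is the integral of $1-z^N$ against $dx$ and the angular form $g\Ca\,d\theta/4\pi^2$. By Stokes' theorem we may move the differential from $x$ onto $z^N$. There is no boundary term, because $x(1-z^N)=O(r)$.

Up to an exponentially small error, the integral is now concentrated near $\mathbf 1$. There we use $\omega=-\log z$ as a coordinate on each ray. We obtain
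\begin{equation}\label{laplace}
\oint g\,\Ca\,(1-z^N)\sim-\frac1{4\pi^2}\int_0^{2\pi}g\,\Ca\,d\theta\cdot N\int_0 x_+(\omega)\,e^{-N\omega}d\omega .
\end{equation}
Here $\theta$ follows the tilted contour, and $x_\pm\sim\mp i\sqrt{Q/\omega}$ are the two large roots of \eqref{cubic}. The last integral is expanded by Watson's lemma.

The three roots of \eqref{cubic} sum to zero. So the part of $x_+$ that is even in $\sqrt\omega$ is $-x_0/2$. For this part the integrand is unchanged by $\theta\mapsto\theta+\pi$, while the tilt is reversed. It therefore gives $\sum_{k\ge0}N^{-k}[gG_k]$.

For the odd part the integrand changes sign, and only the half-residues remain. So the half-integer powers in \eqref{laplace} are $-\frac12$ times the sum of the Laplace expansions of the residues of $g\Ca z^N$ along the nine lines. The residue of $\Ca$ is a $2\times2$ Cauchy determinant. A simple pole therefore contributes the half-integer part of $-\frac12g_{ij}T_{ij}$. For $g=1$, we conclude from \eqref{Phi} and \eqref{decomp} that
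\begin{equation}\label{Phias}
\Phi\sim N\cdot(\text{a function of }Y)+\sum_{k\ge0}N^{-k}[G_k].
\end{equation}

For $g=d_1/d_3$, the pole along $d_3=0$ is double. Cauchy's formula gives
\[
\Ca=\frac{\Ca_2}{d_3}\Big(1+\frac{d_3}{d_1}\Sigma+O(d_3^2)\Big),\qquad
\Sigma=\sum_{i=1,2}\Big(\frac{d_1}{X_3-v_i}-\frac{d_1}{X_3-w_i}\Big)\Big|_{d_3=0},
\]
and $\Sigma$ depends only on $Y$. Also $w_3/v_3=1-d_3/X_3+O(d_3^2)$. The computation leading to \eqref{U} applies equally to $\Ca_2z^N$. So this line contributes
\begin{equation}\label{double}
-\tfrac12\big(\mathcal U\F+\Sigma\F-N\mathsf W\big),
\end{equation}
where $\mathsf W$ is the Laplace expansion of $\oint(d_1/X_3)\,\Ca_2z^N$.

\subsection{The integral to infinity}

Put $\Psi=\int_{Y_{33}}^\infty\partial_{Y_{31}}\Phi\,dY_{33}$, and let $g=d_1/d_3$. A subscript $\infty$ denotes the limit $Y_{33}\to\infty$. For fixed $v$ and a polynomial $p$, equation \eqref{plane} gives
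\[
\partial_{Y_{31}}\frac{p(w)}{\det Y'}=\partial_{Y_{33}}\frac{g\,p(w)}{\det Y'} .
\]
For the same reason, $\partial_{Y_{31}}T_{ij}=\partial_{Y_{33}}(g_{ij}T_{ij})$ when $(i,j)\ne(3,3)$, while $\partial_{Y_{31}}T_{33}=0$. Hence $\Psi=I_\infty-I$, where
\[
I=\oint g\det k_N-\frac12\sum_{(i,j)\ne(3,3)}g_{ij}T_{ij}.
\]

At $Y_{33}=\infty$ we have $w_3=v_3$. Expand the determinant along its third row and integrate over $v_3$ against $(v_3-v_0)^{-1}$. The entry $k_N(v_3,v_3)=N/v_3$ contributes nothing. Nor do the terms $(w_j/v_3)^N$, since $\cof_{3j}$ has degree less than $N$ in $v_3$. So
\[
\Big(\oint g\det k_N\Big)_\infty=\sum_{j=1,2}\Big(\oint\frac{g\cof_{3j}}{v_3-w_j}\Big)_\infty .
\]
In particular, the extra residues in \eqref{decomp} that were independent of $Y_{33}$ cancel from $\Psi$.

From the definition of the $T_{ij}$, for $i,j\le2$,
\[
(g_{ij}T_{ij})_\infty=0,\qquad (g_{3j}T_{3j})_\infty=\frac{d_1\hat F_2(t)}{X_3-w_j},\qquad (g_{i3}T_{i3})_\infty=\frac{d_1\hat F_2(t)}{X_3-v_i},
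\]
with the ratios taken on $d_3=0$. Thus, up to a term proportional to $N$,
\[
\Psi=-\oint g\,\Ca\,(1-z^N)-\frac12\sum_{(i,j)\ne(3,3)}g_{ij}T_{ij}-\mathcal U\hat F_2-\frac12\Sigma\hat F_2 .
\]
Inserting \eqref{laplace} and \eqref{double}, we find
\begin{equation}\label{Psias}
\Psi\sim N\cdot(\text{a function of }Y)-\sum_{k\ge0}N^{-k}[gG_k]-\tfrac12\,\mathcal U\F-\tfrac12N\mathsf W .
\end{equation}

\subsection{Uniformity}\label{s:unif}

We now remove the assumption that $Y$ is generic. Truncate \eqref{Phias} or \eqref{Psias}, omit the term proportional to $N$, and let $R_N$ be the remainder. We have $|F_2|\le N^2$ and $|F_3|\le N^3$, and the coefficients are smooth with polynomial growth. So every derivative of $R_N$ in $Y$ is $O(N^4)$ near the range of the proposition.

At generic points, $R_N/N-R_{N+1}/(N+1)$ is smaller than any prescribed power of $N$ once enough terms are taken. For a small fixed $\varepsilon'>0$, generic points fill a fixed proportion of every ball of radius $N^{-\varepsilon'}$ centred in our range. A polynomial of bounded degree is bounded on a ball by a constant times its supremum on such a subset.

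Apply this to a Taylor polynomial of high degree. The estimate extends to all points, and to derivatives. Summing over $N$ shows that \eqref{Phias} and \eqref{Psias} hold uniformly and may be differentiated.

\subsection{Conclusion of the proof of Proposition \ref{kernel}}

At fixed $Y_{11}$ and $Y_{33}$ we have $\K_N=\partial_{Y_{31}}\Phi-\frac12\partial_{t_2}\Phi$. The function $\Phi$ is symmetric in $t_1,t_2$, and $\Phi_\infty=-\frac12\hat F_2(t)$. Therefore
\begin{equation}\label{b}
b[\K_N](t)=\int_0^t\Psi\big|_{Y_{33}=t_*}\,dt_2-\frac12\int_{t_*-t}^{t_*}\Phi(t,0,t_3)\,dt_3-\frac t4\hat F_2(t).
\end{equation}
The coefficients of $N^{-k}$ in \eqref{Phias} and \eqref{Psias} have no constant term at $Y_{33}=\infty$. So the same computation identifies the coefficient of $N^{-k}$ in \eqref{b} with $b[K_k]$, for $k\ge0$.

For the half-integer powers, note that $\int_0^t\mathcal U\F\,dt_2=\frac t2(\F'-\F)$. On $d_3=0$ we have $X_3=X_2+(t_2-\frac12)d_1$, which runs from $v_2$ to $w_1$ as $t_2$ runs from $0$ to $t$. So $\int_0^t(d_1/X_3)\,dt_2=\log(w_1/v_2)$. By the symmetry $1\leftrightarrow2$ we may replace this by $\frac12\log z$. Hence $\int_0^t\mathsf W\,dt_2=\frac12\partial_N\F$. The half-integer part of \eqref{b} is therefore $-\frac14(N\partial_N+t\partial_t)\F$.

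It remains to identify the coefficient of $N$. Put $\varrho(\xi)=\sum_jW_j(\xi)$. Then
\[
\operatorname{Re}\langle\varrho(\xi_1)\varrho(\xi_2)\varrho(\xi_3)\rangle=F_3+\cos\phi\,\Big(\sum_iF_2(u_i)+N\Big).
\]
Standard bounds for Laguerre polynomials \cite[Theorems 7.6.4 and 8.91.2]{Sze} give
\[
\langle\varrho(\xi)\rangle=e^{-|\xi|^2/2}L^{(1)}_{N-1}(|\xi|^2)\ll N^{1/4}(1+|\xi|^{-3/2}).
\]
Let $P$ project onto the first $N$ Hermite polynomials. The second and third cumulants of $\varrho$ are traces that contain a factor $PW(\xi_i)(1-P)$. Since $[P,\mathsf a]$ has rank one and norm $\sqrt N$, they are $O(\sqrt N\max|\xi_i|)$.

So the triple product contributes $O(N^{3/4})$ to \eqref{K}. It also contributes $O(N^{3/4})$ to $b[\K_N]$, because $|\phi\sin\phi|/u_3\le u_1$. What is left is $-N\int e^{-\sum t_iu_i}\phi\sin\phi\cos\phi\,d\xi=NK_{-1}$. \qed

\section{Regularization of the theta lifts}\label{s:reg}

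We define $\delta\LL_{f,p}$ by replacing $\Theta$ with $\delta\Theta$ in \eqref{lift}, restricting to $R^{-1}\le\sigma_2\le R$, and taking the constant term as $R\to\infty$. By \eqref{corner}, divergences come only from the corners and from their images under $\sigma_2\mapsto1/\sigma_2$.

In a corner, at fixed $t_1$ and $t_2$, the integrand is a sum of odd powers of $\sigma_2$ times $d\sigma_2/\sigma_2$. So the constant term does not change if we rescale $R$, or if we cut off in $Y_{33}$ or in $\rho_2$ instead. In particular, this regularization agrees with the one used for $b[K_k]$.

\subsection{The Laplace equation}

We prove \eqref{B2}. Apply Green's formula on $\triangle$ at fixed $\sigma_2$. The function $\delta\Theta$ decays at the vertices. Its normal derivative vanishes on the sides, since reflections in them lie in $GL_2(\Z)$. The three sides contribute equally, and on $\rho_1=0$ we have $\Theta=\vartheta(\sigma_2/\rho_2)\vartheta(\sigma_2\rho_2)$. Hence
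\[
\delta\big(\Delta_\tau-j(j+1)\big)\LL_{f,p}=3\sum_{p'}f_{p'}\iint\sigma_2^{p+1}\rho_2^{p'}\,\delta\big(\vartheta(\sigma_2/\rho_2)\vartheta(\sigma_2\rho_2)\big)\frac{d\sigma_2}{\sigma_2}\frac{d\rho_2}{\rho_2}.
\]
Write the difference as a sum of two products, each with one factor $\delta\vartheta$, and use the two arguments of $\vartheta$ as variables. The constant term of the double integral is then
\[
\tfrac12\,\delta\Big(E^*\big(\tfrac{1+p+p'}2\big)E^*\big(\tfrac{1+p-p'}2\big)\Big).
\]
So, for a suitable additive constant, both sides of \eqref{B2} satisfy the same equation. They are modular. They also have polynomial growth, because the estimates behind \eqref{corner} depend polynomially on $y$. Their difference is thus a multiple of $E(j+1)$.

To see that this multiple is zero, we show that the constant Fourier mode of $\LL_{f,p}$ is $o(y^{j+1})$. By \eqref{poisson}, only pairs with $\mu^\perp$ and $\nu$ linearly dependent contribute to it. Cut off in $\rho_2$ and integrate over $\sigma_2$ first.

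By scaling, the pairs with $\mu=0$ or $\nu=0$ give $y^{1\pm p}$ times polynomials in $\log y$. The other pairs give $y\sum_e\psi(y|e|_\rho^2)$, where $e$ runs over primitive vectors up to sign and
\[
\psi(x)=8\sum_{m,n\ge1}(m/n)^pK_p(2\pi mnx),
\]
with $K_p$ the Bessel function. The function $\psi$ decays exponentially at $\infty$, and at $0$ it has an expansion in powers and logarithms.

Only the shortest vector in each cusp of $\triangle$ makes a contribution that is not exponentially small. For it $|e|^2_\rho=1/\rho_2$, and a term $\rho_2^l$ of $A_f$ gives $y^l$ times a polynomial in $\log y$. Since $l\le j$ and $|p|\le j-1$, the constant mode is $O(y^{j+\varepsilon})$. This proves \eqref{B2}.

\subsection{The coefficients $K_k$}

Put $e=e_3(w)-e_3(v)$ and $\mathsf p(x)=\prod(x+v_i)$. Equation \eqref{cubic} reads $Qx+e=(e^{-\omega}-1)\mathsf p(x)$. Lagrange inversion gives
\begin{equation}\label{lagrange}
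x_0(\omega)=-\frac eQ+\sum_{n\ge1}\frac{(e^{-\omega}-1)^n}{n!\,Q^n}\,\partial_x^{n-1}\mathsf p^n\Big|_{x=-e/Q}.
\end{equation}
Also $\prod_{i,j}(v_i-w_j)=Q^3\mathsf p(-e/Q)$, and $\Ca=-\V(v)\V(w)/\prod_{i,j}(v_i-w_j)$. Every term with $n\ge1$ in \eqref{lagrange} contains the factor $\mathsf p(-e/Q)$. So for $k\ge1$, the function $G_k$ is a polynomial divided by $Q^{3k+1}$. This gives the decomposition into the $H_{k,j}$.

Up to sign, $Q$ is any $2\times2$ minor of the matrix $M$. The group $SL_2(\R)\times SL_2(\R)$ acts on the rows and columns of $M$. By \eqref{columns}, it moves the plane \eqref{plane} through its action on $(\rho,\sigma)$. The mean over the ellipse $Q=1$ in this plane is a functional on harmonic forms of degree $2j$ that is invariant under the stabilizer $SO(2)\times SO(2)$. Such a functional is unique up to a scalar. Hence
\begin{equation}\label{john}
\sigma_2\,[G_k]=\frac1{4\pi}\sum_j\frac{4^j}{\binom{2j}j}\sum_{f\otimes g}A_f(\rho)A_g(\sigma).
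\end{equation}
To find the scalar, write $Q=|z_1|^2-|z_2|^2$ and test on the harmonic form $\sum_i\binom ji^2|z_1|^{2j-2i}|z_2|^{2i}$.

We record four properties of \eqref{john}.
\begin{enumerate}
\item Transposing $M$ is an odd permutation of $w$, and it changes the sign of $G_k$. So the tensor $\sum f\otimes g$ is antisymmetric.
\item The function $\Phi$ is symmetric in the $t_i$, and $f\mapsto A_f$ is injective. So the forms $f$ may be taken symmetric, and by (1) so may the forms $g$.
\item Exchanging $v$ and $w$ multiplies $G_k$ by $(-1)^{k+1}$ and $Q$ by $-1$. Up to sign it transposes two columns of $M$, so by (2) it fixes $H_{k,j}$. Hence $j\equiv k\pmod2$.
\item Fix $\rho$ and a generic $d$. By \eqref{lagrange}, $G_k=O(\sigma_2^{k+1})$ for $|B|\ll\sigma_2$ as $\sigma_2\to\infty$. So only $g_p$ with $|p|\le k+2$ contribute to the normal derivative of \eqref{john}. By parity, $|p|\le k+1$.
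\end{enumerate}

For $k=0$, the poles of $G_0$ at $Q=0$ are simple. On the cone,
\begin{equation}\label{VV}
\V(v)\V(w)=e_2(\mathbf r)^3e_3(\mathbf c)^2-e_3(\mathbf r)^2e_2(\mathbf c)^3,\qquad e^2=e_3(\mathbf r)^2e_3(\mathbf c)^2 .
\end{equation}
There $QG_0=-\V(v)\V(w)/e^2$ is a function of $\mathbf r$ plus a function of $\mathbf c$. Thus $\sigma_2[G_0]$ is a function of $\rho$ plus a function of $\sigma$. It follows that $K_0$, like $K_{-1}$, depends only on $\sigma_2$.

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Insert Proposition~\ref{kernel} in \eqref{I} and in $\mathcal F$. Outside the ranges of the proposition the integrands are negligible, because $\mathcal R$ and $\delta\vartheta$ decay exponentially. The parameter $\beta$ occurs only in these two functions, so we may differentiate in $\ell$ and apply \eqref{M} term by term.

\emph{Orders $N$ and $N^0$.} The kernels $K_{-1}$ and $K_0$ depend only on $\sigma_2$. By \eqref{DKL}, their contributions to $\M$ do not depend on $\beta$. The term $N(1-t^{-1})$ of $\hat F_2$ contributes a multiple of $1-\beta^{-1}$ to $\mathcal F$, and hence a term independent of $\beta$ to $z_1$. None of these affects $\delta\HH_N$.

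\emph{Order $N^{-k}$ with $k\ge1$.} There is no such term in $z_1$. By \eqref{john}, the term in $\delta\M$ is
\[
\frac1{12\pi}\sum_j\frac{4^j}{\binom{2j}j}\sum_{f\otimes g}\sum_pg_p\,\beta^{-p}\,\delta\LL_{f,p}.
\]
Applying $12\partial_\ell^2$ at $\ell=0$ gives \eqref{B1}.

The coefficient $\sum_{f\otimes g}f_{p'}g_p$ is antisymmetric in $p,p'$ and even in each. It therefore vanishes when $|p|=|p'|$, which excludes the index $\frac12$. After using $E^*(s)=E^*(1-s)$, the indices in \eqref{B2} satisfy $s_1+s_2=1+\max(|p|,|p'|)$. The conditions in Theorem~\ref{A} now follow from properties (1)--(4), together with $|p|,|p'|\le j-1$ and $j\le3k$. The coefficients are rational because $\Gamma(s_1)\Gamma(s_2)\in\pi\mathbb Q$.

\emph{Half-integer orders.} The half-integer part of $\beta^{1/2}\mathcal F$ is
\[
\mathsf O(\ell)=\sum_{k,j}N^{\frac12-k}P_{k,j}\sinh(j\ell)\,\delta E^*(j+\tfrac12).
\]
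So the half-integer part of $\delta z_1$ is $\mathsf O/(2\sinh\frac\ell2)$. By Proposition~\ref{kernel}, that of $\beta\mathcal I(\beta)$ is $-\frac12e^{\ell/2}(N\partial_N-\partial_\ell-\frac12)\mathsf O$. Adding its image under $\ell\mapsto-\ell$, the half-integer part of $\delta\M$ is
\[
\cosh\tfrac\ell2\;\partial_\ell\mathsf O-\sinh\tfrac\ell2\;(N\partial_N-\tfrac12)\mathsf O .
\]
Finally,
\[
12\,\partial_\ell^2\Big(j\cosh\tfrac\ell2\cosh j\ell+k\sinh\tfrac\ell2\sinh j\ell-\frac{\sinh j\ell}{2\sinh\frac\ell2}\Big)\Big|_{\ell=0}=j(8j^2+12k+4),
\]
which gives \eqref{Gk}.

We have shown that $\HH_N(\tau)-\HH_N(\tau')$ has the expansion predicted by Theorem~\ref{A}. To define $c_N$, subtract from $\HH_N(\tau')$ any sequence asymptotic to the two series evaluated at $\tau'$. \qed

\section{Appendix: The first integer orders}

Put $U=e_3^2$ and $W=-e_2^3$. To compute $A_f$, substitute $d_3=\rho_2^{-1/2}\sin\theta$ and $d_1=\rho_2^{1/2}\cos\theta-\rho_1d_3$. This gives
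\[
U_0=-\tfrac38,\quad U_{\pm2}=0,\quad W_{\pm2}=-\tfrac{15}{16},\qquad
(U^2)_{\pm1}=-\tfrac{35}{256},\quad (U^2)_{\pm3}=0,\quad (UW)_{\pm3}=-\tfrac{315}{1024}.
\]

By \eqref{lagrange}, $G_1=\V(v)\V(w)/Q^4$. The numerator is harmonic, and by \eqref{VV} it corresponds to $U\otimes W-W\otimes U$. Theorem~\ref{B} gives
\[
\HH^{(1)}=\frac1\pi\cdot\frac{16}5\cdot8\cdot\frac{15}{16}\cdot\frac32\cdot\frac38\;\E^*(4,\tfrac32,\tfrac32)=\frac{27}8\,\E(4,\tfrac32,\tfrac32).
\]

Similarly,
\[
G_2=-\V(v)\V(w)\,\frac{6e^2+Q^2(e_2(v)+e_2(w))}{Q^7}.
\]
So $H_{2,6}$ corresponds to $-6(U^2\otimes UW-UW\otimes U^2)$. Its contribution to $\HH^{(2)}$ is
\[
-\frac6\pi\cdot\frac{4^6}{924}\cdot\frac32\cdot4\,(3^2-1^2)\cdot\frac{35}{256}\cdot\frac{315}{1024}\;\E^*(7,\tfrac52,\tfrac32)=-\frac{14175}{704}\,\E(7,\tfrac52,\tfrac32).
\]

\end{document}
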